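\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Uniqueness for a non-linear hyperbolic inverse problem]{A Short Proof of Uniqueness in an Inverse Boundary Value Problem for a Non-linear Hyperbolic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a non-linear wave equation in divergence form whose linearization at zero has speed $\sqrt{\gamma(x)}$. A theorem of Nakamura and Vashisth states that the boundary flux of the solutions with small initial and Dirichlet data, observed for more than twice the filling time, determines $\gamma$ and the quadratic part of the non-linearity. We give a short proof which treats both unknowns by one lemma. Since the coefficients do not depend on time, the usual integral identity over space-time reduces to an identity at $t=0$, where the solution can be prescribed. The proof needs no reconstruction theorem for the linear equation, no Laplace transform and no geometric optics solutions.
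\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a smoothly bounded, bounded domain in $\mathbb{R}^n$, $n\ge1$, with outer unit normal $\nu$. Put $Q_T:=(0,T)\times\Omega$ and $\partial Q_T:=[0,T)\times\partial\Omega$. All functions are real valued, and $\nabla=(\partial_1,\dots,\partial_n)$ acts on $x$.

We study the initial boundary value problem (IBVP)
\begin{equation}\label{ibvp}
\begin{cases}
\partial_t^2u-\nabla\cdot\vec C(x,\nabla u)=0&\text{in }Q_T,\\
u(0,\cdot)=\epsilon\phi_0,\quad\partial_tu(0,\cdot)=\epsilon\phi_1&\text{in }\Omega,\\
u=\epsilon f&\text{on }\partial Q_T,
\end{cases}
\end{equation}
in which
\begin{equation}\label{flux}
\vec C(x,q)=\gamma(x)q+\vec P(x,q)+\vec R(x,q),\qquad
P_j(x,q)=\sum_{k,l=1}^nc^j_{kl}(x)q_kq_l.
\end{equation}
The functions $\gamma>0$ and $c^j_{kl}$ are smooth on $\overline\Omega$. The remainder $\vec R$ is smooth on $\overline\Omega\times\{|q|\le h\}$ for some $h>0$, and $\vec R=O(|q|^3)$. As usual for a quadratic form, we take $c^j_{kl}=c^j_{lk}$; a part antisymmetric in $k,l$ would not appear in the equation. We abbreviate
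\[
\vec G:=\vec P+\vec R,\qquad \Box_\gamma:=\partial_t^2-\nabla\cdot\gamma\nabla .
\]

We work in the framework of \cite{NV}. Fix $M>0$, and let $B_M$ be the set of smooth data $(\phi_0,\phi_1,f)$ within distance $M$ of zero in a metric defining the $C^\infty$ topology. Fix also an integer $m\ge[n/2]+3$. For compatible data in $B_M$ and $0<\epsilon<\epsilon_0$, problem \eqref{ibvp} has a unique solution
\[
u\in X_m:=\bigcap_{j=0}^mC^j([0,T];H^{m-j}(\Omega))\subset C^2(\overline{Q_T});
\]
see \cite{DH,NV}. This solvability is part of the formulation of the inverse problem, since it defines the Dirichlet to Neumann (DN) map
\[
\widetilde\Lambda^T_{\vec C}(\epsilon\phi_0,\epsilon\phi_1,\epsilon f):=\nu\cdot\vec C(x,\nabla u)\big|_{\partial Q_T}.
\]
The question is whether this map determines $\gamma$ and $\vec P$. If \eqref{ibvp} is viewed as a scalar model of non-linear elasticity, these are the linear modulus and its first correction.

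In one space dimension Nakamura-Watanabe \cite{NW} reconstructed both. For $n\ge3$, uniqueness is the main theorem of Nakamura-Vashisth \cite{NV}. They obtain $\gamma$ from the boundary control method \cite{BeK}. For $\vec P$ they use time-delayed controls, a Laplace transform and a pseudodifferential parametrix to reach an elliptic problem, which they treat with complex geometric optics solutions as in Kang-Nakamura \cite{KN}. Later Nakamura-Vashisth-Watanabe \cite{NVW} considered constant speed, a potential and a time-dependent quadratic term of a special form, with the final state included in the data. For elastic waves we refer to de Hoop-Uhlmann-Wang \cite{HUW}, who use wave interactions, and to Uhlmann-Zhai \cite{UZ}, who use Gaussian beams.

Our method is closer to work in control theory. Ammari-Choulli-Triki \cite{ACT} recover lower order coefficients of linear equations by varying the initial data and applying observability inequalities. Lin-Liu-Liu \cite{LLL} combine observability with higher order linearization for semilinear wave equations.

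\medskip
The observation time is measured by the following quantity from \cite{NV}.

\begin{definition}\label{filling}
The \emph{filling time} $T^*(\gamma)$ is the infimum of the $\tau>0$ with this property: every $y\in C^\infty(\overline{Q_{2\tau}})$ satisfying $\Box_\gamma y=0$ in $Q_{2\tau}$ and $y=\partial_\nu y=0$ on $\partial Q_{2\tau}$ vanishes throughout $\Omega$ at $t=2\tau$.
\end{definition}

The filling time is finite by Tataru's unique continuation theorem \cite{Ta,KKL}. Our proof uses only its definition.

\begin{theorem}\label{main}
For $i=1,2$, let $\vec C^{(i)}=\gamma_iq+\vec P^{(i)}+\vec R^{(i)}$ be as in \eqref{flux}, with quadratic coefficients $c^{j(i)}_{kl}$. Let $T>2T^*(\gamma_i)$ for at least one $i$. Suppose that
\begin{equation}\label{DN}
\widetilde\Lambda^T_{\vec C^{(1)}}(\epsilon\phi_0,\epsilon\phi_1,0)
=\widetilde\Lambda^T_{\vec C^{(2)}}(\epsilon\phi_0,\epsilon\phi_1,0)
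\end{equation}
whenever $\phi_0,\phi_1\in C_0^\infty(\Omega)$, $(\phi_0,\phi_1,0)\in B_M$ and $0<\epsilon<\epsilon_0$. Then
\[
\gamma_1=\gamma_2\quad\text{and}\quad c^{j(1)}_{kl}=c^{j(2)}_{kl}\quad\text{in }\Omega,\qquad 1\le j,k,l\le n.
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{NV}, which assumes equality of the DN maps for all $(\phi_0,\phi_1,f)\in B_M$, together with $n\ge3$ and $c^{j(i)}_{kl}\in C_0^\infty(\Omega)$. The data in \eqref{DN} vanish near $\partial\Omega$, so they are compatible to every order. The two proofs draw on different parts of the hypothesis. In \cite{NV} the initial data are zero in the step for $\gamma$, and are generated from boundary data in the step for $\vec P$. We vary the initial data in both steps, and make no claim about the DN map restricted to zero initial data.
\end{remark}

The key step is Lemma \ref{key}. Equality of the DN maps gives an integral identity for pairs of linear waves, and the spaces of these waves are invariant under $\partial_t$. The time derivative of the integrand therefore also has integral zero, which leaves an identity at $t=0$. Two older ideas lie behind this. Differentiating in time to move an unknown coefficient into the initial data goes back to Bukhgeim-Klibanov \cite{BuK}. That observability forces the uniqueness of the dynamics is a principle of realization theory, see Kalman \cite{Ka} and Sussmann \cite{Su}.

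\medskip
Section 2 contains the first order $\epsilon$-expansion and the integral identity. In Section 3 we prove the key lemma and deduce the uniqueness of $\gamma$ and of $c^j_{kl}$. Appendix A proves the routine bound $u=O(\epsilon)$ for the direct problem, so that no estimate or expansion is taken from \cite{NV}.

\section{$\epsilon$-expansion of the solution and an integral identity}

We use two textbook facts about linear wave equations.

\begin{itemize}
\item[(L1)] Given $\phi_0,\phi_1\in C_0^\infty(\Omega)$ and $g\in C_0^\infty((0,T)\times\partial\Omega)$, the equation $\Box_\gamma v=0$ has a unique solution $v\in C^\infty(\overline{Q_T})$ with initial data $(\phi_0,\phi_1)$ and Dirichlet data $g$ \cite[Theorem 2.45]{KKL}. By time reversal, the data $(\phi_0,\phi_1)$ may be imposed at $t=T$ instead.

\item[(L2)] Let $0<\tau\le T$, and let $A\in C^1(\overline{Q_\tau})$ be a symmetric matrix with $A\ge\kappa I$, $\kappa>0$. If $z\in C([0,\tau];H_0^1(\Omega))\cap C^1([0,\tau];L^2(\Omega))$ and $\partial_t^2z-\nabla\cdot(A\nabla z)=\rho\in L^2(Q_\tau)$, then
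\[
\sup_{0\le t\le\tau}\|\nabla_{t,x}z(t)\|_{L^2(\Omega)}\le K\big(\|\nabla_{t,x}z(0)\|_{L^2(\Omega)}+\|\rho\|_{L^2(Q_\tau)}\big).
\]
Here $K$ depends only on $\Omega$, $T$, $\kappa$ and a bound for $\|A\|_{C^1}$ \cite[Chapter 3, Section 8]{LM}.
\end{itemize}

If $\phi_0,\phi_1\in C_0^\infty(\Omega)$, then a small multiple of $(\phi_0,\phi_1,0)$ lies in $B_M$. Hence for \emph{every} such pair, once $\epsilon$ is small enough, \eqref{ibvp} is solvable with $f=0$ and the hypothesis \eqref{DN} applies.

\begin{lemma}\label{expansion}
Fix $\phi_0,\phi_1\in C_0^\infty(\Omega)$. Let $u$ solve \eqref{ibvp} with $f=0$, and let $v$ be given by {\rm(L1)} with $g=0$. Then, as $\epsilon\to0$,
\[
\|u\|_{C^2(\overline{Q_T})}=O(\epsilon),\qquad
\|\nabla u-\epsilon\nabla v\|_{L^2(Q_T)}=O(\epsilon^2).
\]
\end{lemma}

\begin{proof}
The first bound is proved in Appendix A. Since $\vec G$ is smooth and $O(|q|^2)$, it gives $\Box_\gamma(u-\epsilon v)=\nabla\cdot\vec G(x,\nabla u)=O(\epsilon^2)$ uniformly in $Q_T$. The function $u-\epsilon v$ has zero initial and Dirichlet data, so (L2) gives the second bound.
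\end{proof}

From now on we assume the hypotheses of Theorem \ref{main}, with the indices chosen so that $T>2T^*(\gamma_2)$. Define the vector spaces
\begin{align*}
V&:=\{v\in C^\infty(\overline{Q_T}):\ \Box_{\gamma_1}v=0,\ \ v|_{\partial Q_T}=0,\ \ v(0),\partial_tv(0)\in C_0^\infty(\Omega)\},\\
W&:=\{w\in C^\infty(\overline{Q_T}):\ \Box_{\gamma_2}w=0,\ \ w(T)=\partial_tw(T)=0\}.
\end{align*}
No boundary condition is imposed in $W$. Since $\partial_t^2v(0)=\nabla\cdot(\gamma_1\nabla v(0))$ and $\partial_t^2w(T)=\nabla\cdot(\gamma_2\nabla w(T))$, we have
\begin{equation}\label{invariance}
\partial_tV\subset V,\qquad\partial_tW\subset W.
\end{equation}

Given $v\in V$, let $u^{(i)}$ solve \eqref{ibvp} with $\vec C=\vec C^{(i)}$, $\phi_0=v(0)$, $\phi_1=\partial_tv(0)$ and $f=0$. Put $U:=u^{(1)}-u^{(2)}$. The difference of the two fluxes is $\gamma_2\nabla U+\vec E_\epsilon$, where
\begin{equation}\label{E}
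\vec E_\epsilon:=(\gamma_1-\gamma_2)\nabla u^{(1)}+\vec G^{(1)}(x,\nabla u^{(1)})-\vec G^{(2)}(x,\nabla u^{(2)}).
\end{equation}
Thus $\partial_t^2U=\nabla\cdot(\gamma_2\nabla U+\vec E_\epsilon)$, and \eqref{DN} says that $\nu\cdot(\gamma_2\nabla U+\vec E_\epsilon)=0$ on $\partial Q_T$. Moreover $U$ has zero initial and Dirichlet data. As is customary (compare \cite{UZ}), we multiply by a backward wave $w\in W$ and integrate by parts:
\[
0=\int_{Q_T}\big\{w\,\partial_t^2U+(\gamma_2\nabla U+\vec E_\epsilon)\cdot\nabla w\big\}\,dx\,dt
=\int_{Q_T}\big\{U\,\Box_{\gamma_2}w+\vec E_\epsilon\cdot\nabla w\big\}\,dx\,dt.
\]
Therefore, for all small $\epsilon>0$,
\begin{equation}\label{identity}
\int_{Q_T}\vec E_\epsilon\cdot\nabla w\,dx\,dt=0,\qquad w\in W.
\end{equation}

\section{Proof of Theorem \ref{main}}

Both unknowns are determined by the following lemma.

\begin{lemma}\label{key}
Let $\vec F\in C^\infty(\overline\Omega\times\mathbb R^n;\mathbb R^n)$ satisfy $\vec F(x,0)=0$ and
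\begin{equation}\label{orthogonal}
\int_{Q_T}\vec F(x,\nabla v)\cdot\nabla w\,dx\,dt=0\qquad\text{for all }v\in V,\ w\in W.
\end{equation}
Then the matrix $(\partial_{q_k}F_j)_{1\le j,k\le n}$ is antisymmetric at every point of $\Omega\times\mathbb R^n$.
\end{lemma}

\begin{proof}
Let $\phi\in C_0^\infty(\Omega)$ and $\psi:=\nabla\cdot\vec F(x,\nabla\phi)\in C_0^\infty(\Omega)$. We first show that $\psi=0$.

Choose $v\in V$ with $v(0)=\phi$, and let $w\in W$. By \eqref{invariance}, identity \eqref{orthogonal} holds for the pair $(v+s\partial_tv,\,w+s\partial_tw)$ for every $s\in\mathbb R$. Differentiating at $s=0$ and using $w(T)=0$, we get
\begin{equation}\label{initial}
\begin{aligned}
0&=\int_{Q_T}\partial_t\big\{\vec F(x,\nabla v)\cdot\nabla w\big\}\,dx\,dt\\
&=-\int_\Omega\vec F(x,\nabla\phi)\cdot\nabla w(0)\,dx=\int_\Omega\psi\,w(0)\,dx.
\end{aligned}
\end{equation}
Let $y$ be the smooth solution of $\Box_{\gamma_2}y=0$ with $y(0)=0$, $\partial_ty(0)=\psi$ and $y|_{\partial Q_T}=0$. Green's formula and \eqref{initial} give
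\[
\int_{\partial Q_T}\gamma_2\,(\partial_\nu y)\,w\,dS\,dt=-\int_\Omega\psi\,w(0)\,dx=0,\qquad w\in W.
\]
By (L1), the boundary value of $w$ can be any function in $C_0^\infty((0,T)\times\partial\Omega)$. Hence $\partial_\nu y=0$ on $\partial Q_T$.

Since $T>2T^*(\gamma_2)$, some $\tau<T/2$ has the property in Definition \ref{filling}. Applied to $y$ and to $\partial_ty$, it gives $y(2\tau)=\partial_ty(2\tau)=0$. The energy $\int_\Omega(|\partial_ty|^2+\gamma_2|\nabla y|^2)\,dx$ is constant in time, and equals $\int_\Omega\psi^2\,dx$ at $t=0$. Thus $\psi=0$.

Written out, this says that for every $\phi\in C_0^\infty(\Omega)$,
\[
\sum_{j=1}^n(\partial_{x_j}F_j)(x,\nabla\phi)+\sum_{j,k=1}^n(\partial_{q_k}F_j)(x,\nabla\phi)\,\partial_j\partial_k\phi=0\quad\text{in }\Omega.
\]
At a given $x\in\Omega$ we can fix $\nabla\phi(x)=q$ and let the Hessian of $\phi$ range over all symmetric matrices. So the symmetric part of $(\partial_{q_k}F_j(x,q))$ is zero.
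\end{proof}

\subsection{Proof of the uniqueness for $\gamma$}
Let $v\in V$. By \eqref{E} and Lemma \ref{expansion},
\[
\epsilon^{-1}\vec E_\epsilon\longrightarrow(\gamma_1-\gamma_2)\nabla v\quad\text{in }L^2(Q_T).
\]
Hence \eqref{identity} gives \eqref{orthogonal} for $\vec F(x,q)=(\gamma_1-\gamma_2)(x)\,q$. By Lemma \ref{key} the matrix $(\gamma_1-\gamma_2)I$ is antisymmetric, so $\gamma_1=\gamma_2$.

\subsection{Proof of the uniqueness for $c^j_{kl}$}
Now that $\gamma_1=\gamma_2$, Lemma \ref{expansion} gives $\epsilon^{-1}\nabla u^{(i)}\to\nabla v$ in $L^2(Q_T)$ for both $i$. It also gives $\vec R^{(i)}(x,\nabla u^{(i)})=O(\epsilon^3)$ uniformly. Therefore
\[
\epsilon^{-2}\vec E_\epsilon\longrightarrow(\vec P^{(1)}-\vec P^{(2)})(x,\nabla v)\quad\text{in }L^1(Q_T),
\]
and \eqref{identity} gives \eqref{orthogonal} for $\vec F=\vec P^{(1)}-\vec P^{(2)}$. Write $c^j_{kl}:=c^{j(1)}_{kl}-c^{j(2)}_{kl}$. Since $\partial_{q_k}F_j=2\sum_lc^j_{kl}q_l$, Lemma \ref{key} yields $c^j_{kl}=-c^k_{jl}$. We alternate this relation with the symmetry in the lower indices, as in the uniqueness proof for the Levi-Civita connection:
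\[
c^j_{kl}=-c^k_{jl}=-c^k_{lj}=c^l_{kj}=c^l_{jk}=-c^j_{lk}=-c^j_{kl}.
\]
Hence $c^j_{kl}=0$, and Theorem \ref{main} is proved.\qed

\begin{remark}
The same proof works if the flux is observed only on a non-empty open set $\Gamma\subset\partial\Omega$. In Definition \ref{filling}, require $\partial_\nu y=0$ only on $\Gamma$, and in the definition of $W$, add the condition $w=0$ on $\partial\Omega\setminus\Gamma$. Then \eqref{invariance} and \eqref{identity} remain true, and the proof of Lemma \ref{key} gives $\partial_\nu y=0$ on $(0,T)\times\Gamma$, which now suffices.
\end{remark}

\appendix
\section{}

We prove the bound $\|u\|_{C^2(\overline{Q_T})}=O(\epsilon)$ of Lemma \ref{expansion} by the classical energy method (see \cite{DH}). Constants $K$ are independent of $t$ and of small $\epsilon$. Put
\[
[z]_r(t):=\sum_{|\alpha|\le r}\|\partial_{t,x}^\alpha z(t)\|_{L^2(\Omega)},\qquad Y(t):=[u]_m(t).
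\]
For an integer $r>n/2$, Sobolev's inequalities give $H^r(\Omega)\subset C(\overline\Omega)$, and $H^{r-j}\cdot H^{r-k}\subset H^{r-j-k}$ for $j,k\ge0$ with $j+k\le r$. Consequently
\begin{equation}\label{product}
\Big\|\prod_{i=1}^p\partial_{t,x}^{\alpha_i}z_i(t)\Big\|_{L^2(\Omega)}\le K\prod_{i=1}^p[z_i]_r(t)\qquad\text{if }\ \sum_{i=1}^p|\alpha_i|\le r.
\end{equation}
As $m-2>n/2$, it suffices to show that $Y\le K\epsilon$ on $[0,T]$.

The function $Y$ is continuous because $u\in X_m$. Also $Y(0)\le K\epsilon$, because the equation expresses each $\partial_{t,x}^\alpha u(0,x)$, $|\alpha|\le m$, as a smooth function of $(x,\epsilon)$ that vanishes at $\epsilon=0$.

Write the equation as
\begin{equation}\label{nondivergence}
\Box_\gamma u=\sum_{j,k}a_{jk}\,\partial_j\partial_ku+b,
\end{equation}
where
\[
a_{jk}:=\tfrac12(\partial_{q_k}G_j+\partial_{q_j}G_k)(x,\nabla u),\qquad b:=\sum_j(\partial_{x_j}G_j)(x,\nabla u).
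\]
Recall that $\vec G=O(|q|^2)$. By the chain rule, each term in $\partial^\alpha_{t,x}a_{jk}$ is bounded by a constant times a product of one or more factors $|\partial_{t,x}^{\alpha_i}\nabla u|$ with $\sum|\alpha_i|\le|\alpha|$. The same holds for $\partial^\alpha_{t,x}b$ with two or more factors. So at any time when $Y\le1$, estimate \eqref{product} with $r=m-1$ and then with $r=m-2$ gives
\begin{equation}\label{coefficients}
[a_{jk}]_{m-1}\le KY,\qquad[b]_{m-1}\le KY^2,\qquad[\Box_\gamma u]_{m-2}\le KY^2.
\end{equation}
In particular $|a_{jk}|+|\nabla_{t,x}a_{jk}|\le KY$ at such times.

For $0\le k\le m-2$ we have $\partial_t^ku\in H_0^1(\Omega)$. Elliptic regularity for the Dirichlet problem for $\nabla\cdot\gamma\nabla$, together with \eqref{coefficients}, gives
\[
\|\partial_t^ku\|_{H^{m-k}}\le K\|\partial_t^{k+2}u\|_{H^{m-k-2}}+KY^2 .
\]
Set $z:=\partial_t^{m-1}u\in C([0,T];H_0^1(\Omega))\cap C^1([0,T];L^2(\Omega))$. Taking $k=m-2,\dots,0$ in turn and using Poincar\'e's inequality, we obtain
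\begin{equation}\label{elliptic}
Y\le K\|\nabla_{t,x}z\|_{L^2(\Omega)}+KY^2\qquad\text{when }Y\le1.
\end{equation}

Next we apply $\partial_t^{m-1}$ to \eqref{nondivergence}. With $A:=\gamma I+(a_{jk})$, this gives $\partial_t^2z-\nabla\cdot(A\nabla z)=\rho$ in the sense of distributions, where
\[
\rho=\partial_t^{m-1}b-\sum_{j,k}(\partial_ja_{jk})\partial_kz+\sum_{j,k}\sum_{l=1}^{m-1}\binom{m-1}{l}(\partial_t^la_{jk})\,\partial_t^{m-1-l}\partial_j\partial_ku.
\]
In each term of the last sum, $m-2$ derivatives are shared between $\partial_ta_{jk}$ and $\partial_j\partial_ku$. Hence \eqref{product} with $r=m-2$ and \eqref{coefficients} give $\|\rho\|_{L^2(\Omega)}\le KY^2$ when $Y\le1$.

Choose $\delta_0\in(0,1]$ so small that $Y\le\delta_0$ implies $A\ge\frac12(\min\gamma)I$. Put $S(\tau):=\sup_{[0,\tau]}Y$. By (L2) and \eqref{elliptic}, there is a constant $K_0$, independent of $\tau\le T$ and of $\epsilon$, such that
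\[
S(\tau)\le K_0\big(\epsilon+S(\tau)^2\big)\qquad\text{whenever }S(\tau)\le\delta_0.
\]
Let $\delta:=\min\{\delta_0,1/(2K_0)\}$. Then $S(\tau)\le\delta$ implies $S(\tau)\le2K_0\epsilon$. For small $\epsilon$ we have $S(0)<\delta$ and $2K_0\epsilon<\delta$, so the continuous function $S$ never reaches $\delta$. Therefore $S(T)\le2K_0\epsilon$, as required.

\end{document}
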